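\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\PS}{\mathcal{PS}_{ap}}

\begin{document}

\title{\bf Hyper-Bent Functions Inequivalent to the $\PS$ Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\small {\bf Abstract:} It is an open problem whether a hyper-bent function in more than four variables can be EA-inequivalent to Dillon's $\PS$ functions. By analyzing the divisibility of Walsh coefficients, such functions are constructed on $\F_{2^{2m}}$ for infinitely many $m$, including all odd multiples of $11$ and of $15$. They also lie outside the completed Maiorana-McFarland class. For odd $m$, a necessary and sufficient condition for their existence is given in terms of the prime factors of $2^m\pm1$. When $m$ is an odd prime, all hyper-bent functions on $\F_{2^{2m}}$ are determined and counted.}
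\end{quote}

\section{Introduction}

Let $n=2m$ and $N=2^n-1$. A Boolean function $f$ on $\F_{2^n}$ is \emph{bent} if all its Walsh coefficients equal $\pm2^m$. It is \emph{hyper-bent} if $f(x^i)$ is bent for every $i$ prime to $N$. Youssef and Gong \cite{YG} introduced these functions, which are as far as possible from all functions $\Tr^n_1(\lambda x^i)$ with such an $i$. We say that $f$ is of \emph{Dillon type} if $f(yx)=f(x)$ for all $y\in\F_{2^m}^*$. Up to a linear change of variable and the addition of a constant, the bent functions of Dillon type are the $\PS$ functions of \cite{Dil}. Table 1 summarizes earlier work.

\begin{table}[htbp]
\caption{Known results on hyper-bent functions}
\centering
\begin{tabular}{|l|c|}\hline
Result & Reference\\ \hline
Every bent function of Dillon type is hyper-bent & \cite{YG,CG}\\ \hline
Explicit trace forms of Dillon type & \cite{ChG,Mes,MF}\\ \hline
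Every hyper-bent function has algebraic degree $m$ & \cite{CG,K06}\\ \hline
Only the Dillon type occurs for certain $n$ & \cite{K08}\\ \hline
Other hyper-bent functions exist for $n=4$ & \cite{CG}\\ \hline
\end{tabular}
\end{table}

To our knowledge, every hyper-bent function found so far with $n>4$ is of Dillon type. The problem of finding one that is EA-inequivalent to the $\PS$ functions goes back to Carlet and Gaborit \cite{CG}, and it is listed as open in \cite{C14,C21}.

Our solution shares features with the method of Hollmann and Xiang \cite{HX01,HX02}, with which Zeng, Shan and Hu \cite{ZSH} found the weight distribution of the cyclic code with zeros $\alpha$, $\alpha^3$, $\alpha^{13}$. In that method, divisibility by a large power of $2$ and a few moments together force a distribution. The divisibility is a statement about binary weights of integers, and it is proven by viewing the carries of a modular multiplication as a closed walk in a weighted directed graph. We use such a graph for the digit identity in the proof of Lemma 5. Divisibility suits hyper-bent functions because it treats all the decimations $f(x^i)$ at once. Our construction rests on the following notion.

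{\bf Definition 1:} Let $\ell$ be a prime dividing $2^m+1$, let $r>1$ divide $2^m-1$, and let $d$ be the order of $2$ modulo $r$. The pair $(\ell,r)$ is \emph{admissible} for $m$ if $2$ is a primitive root modulo $\ell$, $\gcd(d,\ell-1)=1$, and $\ell\equiv2^j\pmod r$ for some $j$.

\begin{table}[htbp]
\caption{Some admissible pairs}
\centering
\begin{tabular}{|c|c|c|c|c|c|}\hline
$(\ell,r)$ & $(3,23)$ & $(11,7)$ & $(3,47)$ & $(3,71)$ & $(5,71)$\\ \hline
$(d,j)$ & $(11,8)$ & $(3,2)$ & $(23,19)$ & $(35,16)$ & $(35,28)$\\ \hline
$m$ is any odd multiple of & $11$ & $15$ & $23$ & $35$ & $70$\\ \hline
\end{tabular}
\end{table}

This paper solves the above problem. For odd $m$, we prove that hyper-bent functions inequivalent to the $\PS$ functions exist if and only if $m$ has an admissible pair. The least such odd $m$ is $11$. For odd prime $m$, we list all hyper-bent functions.

The Gauss sums of order $\ell r$ behind the construction are pure, that is, they have a real power. Such sums go back to Evans \cite{Ev}, and Momihara \cite{Mom} has applied pure Gauss sums to skew Hadamard difference sets. The contributions here are the Boolean functions built on these sums, their inequivalence, and the two converse results.

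Section 2 collects the tools and states the results. Section 3 proves the divisibility, and Section 4 proves the inequivalence. Section 5 shows that an admissible pair is necessary for odd $m$. Section 6 treats prime $m$, and Section 7 lists the questions that remain.

\section{Preliminaries and the Results}

Throughout, $m\geq3$, $K=\F_{2^n}$ and $Y=\F_{2^m}^*$. For $r\mid N$, let $\mu_r$ be the subgroup of order $r$ in $K^*$. Since complementation preserves hyper-bentness, we assume $f(0)=0$. The Hamming weight of $f$ is $wt(f)$. Two functions are \emph{EA-equivalent} if one arises from the other by an affine permutation of the variable and the addition of an affine function.

We write $a\in\Z_N$ as $\sum_{i=0}^{n-1}a_i2^i<N$, with $a_i\in\{0,1\}$ and subscripts modulo $n$, and put $w(a)=\sum_ia_i$. Then $w(2a)=w(a)$, and $w(-a)=n-w(a)$ for $a\neq0$. The \emph{order} of $a$ is its additive order.

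{\bf Definition 2:} For nonzero $a\in\Z_N$, let
$$\Delta(a)=\max\{w(ia)-m\mid \gcd(i,N)=1\}\geq0.$$
We call $a$ \emph{pure} if $\Delta(a)=0$, that is, if $w(ia)=m$ for all $i$ prime to $N$. We call $a$ a \emph{Dillon exponent} if $2^ma=-a$.

Both properties depend only on the order of $a$. The Dillon exponents are the nonzero exponents whose order divides $2^m+1$. They satisfy $a_{i+m}=1-a_i$ for all $i$, so they are pure.

Let $\mathcal O=\Z_2[\zeta_N]$ be the unramified extension of the $2$-adic integers with residue field $K$. Let $v$ be its valuation, with $v(2)=1$, and let $\hat x\in\mathcal O$ be the root of unity of odd order lifting $x\in K^*$. Regarded as an integer-valued function, $f$ has a unique expansion
\begin{equation}\label{exp}
f(x)=\sum_{a\in\Z_N}f_a\hat x^a\quad(x\in K^*),\qquad f_a\in\mathcal O,\quad f_0=wt(f)/N.
\end{equation}
If $wt(f)$ is even, reduction modulo $2$ gives the polynomial form $\sum_{a\ne0}\bar f_ax^a$ of $f$. The algebraic degree $\deg f$ is then the largest $w(a)$ with $\bar f_a\neq0$.

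{\bf Lemma 1:} (Stickelberger, see \cite{BEW}) Let $G(a)=\sum_{x\in K^*}\hat x^{-a}(-1)^{\Tr^n_1(x)}$. Then $G(0)=-1$. For $a\neq0$, we have $G(2a)=G(a)$ and $v(G(a))=w(a)$, and all complex conjugates of $G(a)$ have absolute value $2^m$.

{\bf Lemma 2:} (\cite{HX01,HX02}) Let $\ell$ be a positive integer and let $s=\ell b\neq0$ in $\Z_N$. There are unique integers $c_i$ $(i\in\Z_n)$, the \emph{carries}, such that
$$2c_i+s_i=\ell b_i+c_{i-1}\quad\text{for all } i.$$
They satisfy $0\leq c_i<\ell$.

The next lemma turns hyper-bentness into a divisibility condition. Its consequence that $\bar f_a=0$ unless $a$ is pure is essentially the restriction on exponents found in \cite{CG,K06}.

{\bf Lemma 3:} The function $f$ is hyper-bent if and only if
$$wt(f)\equiv2^{m-1}\pmod{2^m}\qquad\text{and}\qquad v(f_a)\geq\Delta(a)\ \text{ for all }a\neq0.$$

{\bf Proof:} Fix $i$ prime to $N$, and let $W(\lambda)=\sum_{x\in K}(-1)^{f(x^i)+\Tr^n_1(\lambda x)}$. By Parseval's identity, the mean of $W(\lambda)^2$ is $2^{2m}$. Hence $f(x^i)$ is bent if and only if $W(\lambda)\equiv2^m\pmod{2^{m+1}}$ for all $\lambda$. As $W(0)=2^n-2wt(f)$, the congruence at $\lambda=0$ is the condition on $wt(f)$. For $\lambda\neq0$, (\ref{exp}) gives
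$$W(\lambda)=2f_0-2\sum_{a\neq0}f_aG(-ia)\hat\lambda^{-ia},$$
and $2f_0\equiv W(0)\pmod{2^{m+1}}$. So the other congruences say that the last sum is divisible by $2^m$ for all $\lambda\ne0$. Since $N$ is odd, Fourier inversion shows that this holds if and only if every $f_aG(-ia)$ with $a\ne0$ is divisible by $2^m$. By Lemma 1, this means $v(f_a)\geq w(ia)-m$. Now let $i$ vary.\quad$\blacksquare$

The following criterion for purity is known; see \cite{Aok}. For a Dirichlet character $\theta$, let $\theta^*$ be the associated primitive character. A \emph{witness} for $R$ is a character $\theta$ modulo $R$ such that $\theta(-1)=-1$, $\theta(2)=1$, and $\theta^*(p)\neq1$ for every prime $p\mid R$. The last condition is automatic at $p$ if the $p$-component of $\theta$ is nontrivial.

{\bf Lemma 4:} An exponent of order $R>1$ is pure if and only if $R$ has no witness.

{\bf Proof:} We have $w(iN/R)=\sum_{k=0}^{n-1}\{2^ki/R\}$, where braces denote the fractional part. The function $i\mapsto w(iN/R)-m$ on $\Z_R^*$ is odd and invariant under doubling. It therefore vanishes if and only if it is orthogonal to all odd $\theta$ with $\theta(2)=1$. For such $\theta$,
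$$\sum_{i\in\Z_R^*}\theta(i)\,w(iN/R)=n\,B_{1,\theta^*}\prod_{p\mid R}\big(1-\theta^*(p)\big),$$
and the generalized Bernoulli number $B_{1,\theta^*}$ is nonzero \cite[Chapter 4]{Was}.\quad$\blacksquare$

{\bf Construction:} Let $(\ell,r)$ be admissible and let $\omega$ generate $\mu_\ell$. For $k\in\Z_\ell$, put
$$C_k=\{x\in K^*\mid x^{N/\ell}=\omega^k\}.$$
Each $C_k$ is a union of $(2^m+1)/\ell$ cosets of $Y$. Choose any nonconstant function $g:\mu_r\to\{0,1\}$. Choose also any union $A$ of $2^{m-1}-(2^m+1)/\ell$ cosets of $Y$ that is disjoint from $C_1\cup C_2$; this is possible since $\ell\geq3$. Define
\begin{equation}\label{con}
f(x)=\begin{cases}g(x^{N/r}),&x\in C_1,\\ 1-g(x^{N/r}),&x\in C_2,\\ 1,&x\in A,\\ 0,&\text{otherwise.}\end{cases}
\end{equation}

The following three propositions are proven in Sections 3, 4 and 5, respectively.

{\bf Proposition 1:} The function (\ref{con}) is hyper-bent and is not of Dillon type.

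{\bf Proposition 2:} For odd $m$, the function (\ref{con}) is EA-inequivalent to every function of Dillon type and to every Maiorana-McFarland function.

{\bf Proposition 3:} Let $m$ be odd. If $\Z_N$ contains a pure exponent that is not a Dillon exponent, then $m$ has an admissible pair $(\ell,r)$ with $r$ prime.

Suppose that $f$ is hyper-bent and not of Dillon type. Then $\bar f_a\neq0$ for some nonzero $a$ that is not a Dillon exponent, and $a$ is pure by Lemma 3. Together with Propositions 1--3, this proves our main result.

{\bf Theorem 1:} For odd $m\geq3$, the following are equivalent.
\begin{enumerate}
\item[(i)] There is an admissible pair for $m$.
\item[(ii)] Some hyper-bent function on $\F_{2^{2m}}$ is not of Dillon type.
\item[(iii)] Some hyper-bent function on $\F_{2^{2m}}$ is EA-inequivalent to all $\PS$ functions and to all Maiorana-McFarland functions.
\end{enumerate}
In particular, (iii) holds for all odd multiples of $11$ and of $15$.

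For prime $m$, the construction yields all the remaining hyper-bent functions. This is proven in Section 6.

{\bf Theorem 2:} Let $m$ be an odd prime, and let $r_j=\gcd(2^j-3,2^m-1)$ for $0\leq j<m$. The hyper-bent functions on $K$ with $f(0)=0$ are
\begin{enumerate}
\item[(i)] the indicator functions of the unions of $2^{m-1}$ cosets of $Y$, and
\item[(ii)] the functions $f(\lambda x)$, where $\lambda\in K^*$ and $f$ is given by (\ref{con}) with $(\ell,r)=(3,r_j)$ and $r_j>1$.
\end{enumerate}
Their number is
$$\binom{2^m+1}{2^{m-1}}+3\binom{(2^m+1)/3}{(2^{m-1}-1)/3}\sum_{j=0}^{m-1}\big(2^{r_j}-2\big).$$

{\bf Remark 1:} Let $m$ be odd and $(\ell,r)$ admissible. Then $(\ell-1)/2$ and $d\geq3$ are coprime divisors of $m$, so $\ell\equiv3\pmod4$. If $\ell>3$, then $\ell\geq11$ and $m\geq15$. If $\ell=3$, then $m\geq11$, because $3$ is not a power of $2$ modulo $7$, $31$, $73$ or $127$.

\section{Divisibility of the Walsh Coefficients}

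For odd $\ell$, define a weighted directed graph $\mathbb D_\ell$ with vertices $0,1,\ldots,\ell-1$. For each vertex $c$ and each \emph{label} $\sigma\in\{0,1\}$, there is one arc $c\to c'$, of \emph{weight} $\beta\in\{0,1\}$, determined by
\begin{equation}\label{arc}
2c+\sigma=\ell\beta+c'.
\end{equation}
Since $\ell$ is odd, the arcs with a given label define a permutation of the vertices. Summing (\ref{arc}) over $c$ then shows that these $\ell$ arcs have total weight $(\ell-1)/2+\sigma$. Table 3 shows the case $\ell=3$.

\begin{table}[htbp]
\caption{The arcs of $\mathbb D_3$}
\centering
\begin{tabular}{|c|ccc|ccc|}\hline
Label & \multicolumn{3}{c|}{0} & \multicolumn{3}{c|}{1}\\ \hline
Arc & $0\to0$ & $1\to2$ & $2\to1$ & $0\to1$ & $1\to0$ & $2\to2$\\
Weight & 0&0&1&0&1&1\\ \hline
\end{tabular}
\end{table}

The identity (\ref{DH}) below is the digit form of the Davenport-Hasse product formula. The purity that it implies is of the kind found in \cite{Ev}.

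{\bf Lemma 5:} Let $(\ell,r)$ be admissible. If $b\in\Z_N$ has order dividing $r$ and $\ell\nmid k$, then $b+kN/\ell$ is pure.

{\bf Proof:} For $b=0$ this is a Dillon exponent, so let $b\neq0$ and $s=\ell b\neq0$. The equation $\ell b'=s$ has the $\ell$ solutions $b'=b+kN/\ell$, $k\in\Z_\ell$. By Lemma 2, the carries of a solution $b'$ form a closed walk
$$c_{n-1}\to c_{n-2}\to\cdots\to c_0\to c_{n-1}$$
in $\mathbb D_\ell$. Its labels are $s_{n-1},\ldots,s_0$ and its weights are the digits of $b'$.

An arc is determined by its tail and its label. Thus two of these closed walks that meet at some step are identical, and they come from the same $b'$. Consequently, at the step with label $s_i$ the $\ell$ walks use each arc with that label exactly once. Adding all the weights gives
\begin{equation}\label{DH}
\sum_{k=0}^{\ell-1}w(b+kN/\ell)=w(s)+(\ell-1)m.
\end{equation}

Now $s=2^jb$, so $w(s)$ cancels the term $k=0$. Moreover $2^db=b$, and $2^d$ is a primitive root modulo $\ell$. Hence the other $\ell-1$ exponents are cyclic shifts of one another, and each has weight $m$. The set of exponents in the lemma is stable under multiplication by units of $\Z_N$, so they are all pure.\quad$\blacksquare$

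{\bf Proof of Proposition 1:} Write $1_B$ for the indicator function of a set $B$. As an integer-valued function on $K^*$,
\begin{equation}\label{dec}
f(x)=1_{A\cup C_2}(x)+\big(1_{C_1}(x)-1_{C_2}(x)\big)\,g(x^{N/r}).
\end{equation}
The first summand is invariant under $Y$, so its expansion involves only $0$ and Dillon exponents. The function $1_{C_1}-1_{C_2}$ depends only on $x^{N/\ell}$ and has mean zero. It therefore involves only the exponents $kN/\ell$ with $\ell\nmid k$. The function $g(x^{N/r})$ involves only exponents of order dividing $r$. By Lemma 5, every $a\neq0$ with $f_a\neq0$ is pure.

The map $x\mapsto(x^{N/\ell},x^{N/r})$ sends $K^*$ onto $\mu_\ell\times\mu_r$ with fibres of equal size. So $f$ has weight $N/\ell$ on $C_1\cup C_2$, and
$$wt(f)=N/\ell+|A|=2^{m-1}(2^m-1).$$
By Lemma 3, $f$ is hyper-bent. Finally, $Y$ preserves $C_1$ and is mapped onto $\mu_r$ by $y\mapsto y^{N/r}$. As $g$ is nonconstant, $f$ is not of Dillon type.\quad$\blacksquare$

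{\bf Example 1:} Let $n=22$ and $(\ell,r)=(3,23)$, and let $g$ be the restriction of $\Tr^{11}_1$ to $\mu_{23}$. We have $N/3+N/23=1580462$ and $\Tr^2_1(x^{N/3})\Tr^{11}_1(x^{N/23})=\Tr_1^{22}(x^{1580462})$. So (\ref{dec}) becomes
$$f(x)=\Tr^{22}_1\big(x^{1580462}\big)+1_{A\cup C_2}(x),$$
where $A$ is any union of $341$ of the $683$ cosets of $\F_{2^{11}}^*$ that consist of cubes. By Theorem 2, exactly $3(2^{23}-2)\binom{683}{341}$ hyper-bent functions on $\F_{2^{22}}$ vanish at $0$ and are not of Dillon type.

\section{Inequivalence to the $\PS$ Functions}

In this section $m$ is odd and $(\ell,r)$ is admissible. Let $H$ be the subgroup of order $\ell r$ in $\Z_N$.

{\bf Lemma 6:} No nonzero element of $H$ has the form $2^{i_1}+2^{i_2}-2^{i_3}-2^{i_4}$.

{\bf Proof:} Let $\rho(x)$ be the number of cyclic runs of ones in the binary expression of $x\in\Z_N$. When $\pm2^i$ is added to $x$, the carries complement a cyclic interval of digits, so $\rho$ changes by at most $1$. Also $\rho(2^i-2^{i'})\leq1$. Hence a sum of $h$ powers of $2$ minus a sum of $h$ powers of $2$ has $\rho\leq2h-1$. Suppose that $x\in H$ is nonzero and has the stated form.

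(1) Suppose that $\ell$ divides the order of $x$. Then $x'=x-2^dx$ is a nonzero multiple of $N/\ell$, and $\rho(x')\leq7$. As $i$ runs over $\Z_n$, the fraction $\{2^ix'/N\}$ takes each value $u/\ell$, $0<u<\ell$, exactly $n/(\ell-1)$ times. Its binary expansion begins with $10$ if and only if $\ell/2<u<3\ell/4$, which holds for $(\ell+1)/4$ values of $u$. Therefore
$$\rho(x')=\frac{m(\ell+1)}{2(\ell-1)},$$
and this exceeds $7$ by Remark 1, a contradiction.

(2) Suppose that the order of $x$ divides $r$. The digits of $x$ have period $d$, so $\rho(x)$ is a positive multiple of $2m/d$. Since $\rho(x)\leq3$, we get $d=m$ and
$$x=2^i(2^m+1)(2^h-1)\quad\text{with }0<h<m.$$
As $(\ell-1)/2$ divides $m$ and is prime to $d$, we have $\ell=3$. From $3x=2^jx$ it follows that
$$3(2^e-1)\equiv2^j(2^e-1)\pmod{2^m-1},\qquad e=\gcd(h,m)\leq m/3.$$
The right side is a single cyclic run of $e$ ones. The left side is $11$ in binary if $e=1$, and it has three cyclic runs of ones if $e\geq3$. This is again a contradiction.\quad$\blacksquare$

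{\bf Proof of Proposition 2:} Consider the property
\begin{equation}\label{star}
\deg(Qf)=m+2\quad\text{for every Boolean function }Q\text{ of degree }2.
\end{equation}
It is invariant under EA-equivalence, since $m+2>3$. A Maiorana-McFarland function $x\cdot\pi(y)+h(y)$ on $\F_2^m\times\F_2^m$ fails it with $Q=y_1y_2$. A function of Dillon type fails it with $Q=\Tr^m_1(x^{2^m+1})$, because every Dillon exponent has a digit $1$ in each pair of positions $\{t,t+m\}$. So it suffices to prove (\ref{star}) for the function (\ref{con}).

Let $\Sigma=\{a\mid\bar f_a\neq0\}$. This set is stable under doubling. By Section 3, its elements have weight $m$, and each of them is a Dillon exponent or lies in $H$. Some $a\in\Sigma$ is not a Dillon exponent.

Call a pair $\{t,t+m\}$ \emph{empty} if $a_t=a_{t+m}=0$, and \emph{full} if $a_t=a_{t+m}=1$. Since $w(a)=m$, the number $E$ of empty pairs equals the number of full pairs. The element $(2^m+1)a$ of $H$ is nonzero, and
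$$(2^m+1)a=\sum_{\rm full}(2^t+2^{t+m})-\sum_{\rm empty}(2^t+2^{t+m})\quad\text{in }\Z_N.$$
So $E\geq2$ by Lemma 6.

Let $Q$ have degree $2$, and let $x^{2^i+2^{i+k}}$, with $k\neq0$ in $\Z_n$, occur in its polynomial form. Put
$$Z=\{t\in\Z_n\mid a_t=a_{t+k}=0\}.$$
The element $a'=-2^{-k}a$ of $H$ has digits $1-a_{t+k}$ and weight $m$. The order of $a$ has a prime factor dividing $2^m-1$, and $2$ has odd order modulo this prime, so $a'\neq a$. Now $a'-a$ is a sum of $|Z|$ powers of $2$ minus a sum of $|Z|$ powers of $2$. Lemma 6 gives $|Z|\geq3$.

Suppose that $\{t,t+k\}$ meets every empty pair. Then $E=2$. Since $m$ is odd, the two empty pairs and $k$ determine $t$ modulo $m$. Thus at most two values of $t$ behave in this way, and some $t\in Z$ does not. After a cyclic shift of $a$, we may assume that $t=i$. Then
$$e=a+2^i+2^{i+k}$$
has weight $m+2$ and still has an empty pair.

Any carry lowers the weight of a sum. So the coefficient of $x^e$ in $Qf$ comes only from decompositions $e=a''+2^u+2^{u'}$ without carries, where $a''\in\Sigma$ and $x^{2^u+2^{u'}}$ occurs in $Q$. Such an $a''$ has an empty pair, so it is not a Dillon exponent. Hence $a''\in H$, and $a''=a$ by Lemma 6. The coefficient of $x^e$ is therefore a single nonzero product, and (\ref{star}) follows.\quad$\blacksquare$

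\section{Necessity of an Admissible Pair}

{\bf Proof of Proposition 3:} Let $R$ divide $N$ but not $2^m+1$. Assume that no pair $(\ell,r)$ with $r$ prime is admissible. By Lemma 4, it suffices to construct a witness for $R$.

Let $P_+$ and $P_-$ be the sets of primes of $R$ that divide $2^m+1$ and $2^m-1$, respectively. Then $P_-\neq\emptyset$. Put $P=P_+\cup P_-$. We look for $\theta=\prod_{p\in P}\theta_p$, where $\theta_p$ is a character modulo $p$. Since $m$ is odd, the conditions $\theta(2)=1$ and $\theta(-1)=-1$ are equivalent to
\begin{equation}\label{par}
\theta(4)=1,\qquad\prod_{p\in P_+}\theta_p(-1)=1,\qquad\prod_{p\in P_-}\theta_p(-1)=-1.
\end{equation}

{\bf Step 1}: \emph{Three kinds of primes.} For $p\in P$, the order $d_p$ of $4$ modulo $p$ divides $m$, so it is odd. Let $X_p$ be the group of characters modulo $p$ that are trivial on $-1$ and $4$. Its order is $(p-1)/(2d_p)$. This is not $2$, since otherwise $p\equiv5\pmod8$ and the order of $2$ modulo $p$ would be divisible by $4$.

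Call $p$ \emph{large} if $|X_p|\geq3$. Call $p$ \emph{linked} if $\gcd(d_p,d_{p'})>1$ for some other $p'\in P$. Call $p$ \emph{rigid} if it is neither large nor linked. For rigid $p$, we have $p\equiv3\pmod4$, and $\langle4\rangle$ is the group of squares modulo $p$.

If $t\in P_+$ is rigid and $p\in P_-$, then $2$ is a primitive root modulo $t$, and $t-1=2d_t$ is prime to the order $d_p$ of $2$ modulo $p$. As $(t,p)$ is not admissible,
\begin{equation}\label{noadm}
t\notin\langle4\rangle\pmod p\qquad\text{for all rigid }t\in P_+\text{ and all }p\in P_-.
\end{equation}

Let $\pi$ be a prime dividing at least two of the $d_p$. To the primes $p$ with $\pi\mid d_p$, assign nontrivial $\pi$-th roots of unity with product $1$; this is possible since $\pi\geq3$. Choose characters of $\pi$-power order modulo these primes that take the assigned values at $4$. Multiplying over all $\pi$ gives a character $\xi=\prod\xi_p$ of odd order such that $\xi(4)=1$, $\xi_p(4)\neq1$ for linked $p$, and $\xi_p=1$ for the other $p$.

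{\bf Step 2}: \emph{The candidates.} An \emph{odd option} at $p$ is an odd character modulo $p$ that is trivial on $4$. An \emph{even option} at $p$ is a nontrivial element of $X_p$ if $p$ is large, and the trivial character otherwise.

Let $S=S_+\cup S_-$, where $S_\pm\subseteq P_\pm$, $|S_+|$ is even and $|S_-|$ is odd. Choose odd options $\eta_p$ for $p\in S$ and even options $\eta_p$ for $p\notin S$, and put $\theta_p=\xi_p\eta_p$. Then (\ref{par}) holds, and $\theta_p$ is trivial exactly for the rigid primes outside $S$. It remains to ensure that $\theta^*(t)\neq1$ for these primes $t$.

Let $t$ be rigid and $p\in P\setminus\{t\}$. If $t\in\epsilon\langle4\rangle\pmod p$ with $\epsilon=\pm1$, write $\epsilon=\epsilon_p(t)$. In this case all odd options at $p$ take the value $\epsilon_p(t)$ at $t$, and all even options take the value $1$.

If instead $t\notin\pm\langle4\rangle\pmod p$, then $p$ is large and $X_p$ is nontrivial at $t$. The odd options form a coset of $X_p$, so they take at least two values at $t$. The same holds for the even options. Indeed, there are nontrivial $\eta,\eta'\in X_p$ with $\eta\eta'\neq1$, so a common value $c$ would satisfy $c^2=c$, and $X_p$ would be trivial at $t$. Call $t$ \emph{loose} if this second case occurs for some $p$.

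For one loose prime $t\notin S$, we can thus choose the options so that $\theta^*(t)\neq1$. For a rigid prime $t\notin S$ that is not loose, $\theta^*(t)=\xi(t)\prod_{p\in S}\epsilon_p(t)$ for all choices, and $\xi(t)$ has odd order. So it suffices to find $S$ such that at most one rigid prime outside $S$ is loose, and all the other rigid primes $t\notin S$ satisfy
\begin{equation}\label{sign}
\prod_{p\in S}\epsilon_p(t)=-1.
\end{equation}

{\bf Step 3}: \emph{The choice of $S_-$.} There are three cases.

(a) Suppose that $|P_-|$ is odd or that some prime of $P_-$ is not rigid. Choose $S_-$ of odd size containing all rigid primes of $P_-$.

(b) Suppose that $|P_-|$ is even, all its primes are rigid, and some $t_0\in P_-$ is loose. Then $P_+$ contains a large prime, so we can choose $S_+$ of even size containing all rigid primes of $P_+$. With $S_-=P_-\setminus\{t_0\}$, the only rigid prime outside $S$ is $t_0$, and the proof is complete in this case.

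(c) Suppose that $|P_-|$ is even, all its primes are rigid, and none is loose. Let $R_0$ be their product. The digits of $N/R_0$ have period $m$, so $w(N/R_0)$ is even and $N/R_0$ is not pure. By Lemma 4, $R_0$ has a witness. The numbers $d_p$, $p\in P_-$, are pairwise coprime, so $\langle4\rangle$ is the group of all squares in $\Z_{R_0}^*$. Hence this witness is the product of the Legendre symbols over a set $S_-\subseteq P_-$ of odd size. For this set,
\begin{equation}\label{minus}
\prod_{p\in S_-}\epsilon_p(t)=-1\qquad\text{for all }t\in P_-\setminus S_-.
\end{equation}

{\bf Step 4}: \emph{The choice of $S_+$ in cases (a) and (c).} Let $T$ be the set of rigid primes in $P_+$. If no prime of $T$ is loose, take $S_+=\emptyset$. By (\ref{noadm}), $\epsilon_p(t)=-1$ for $t\in T$ and $p\in S_-$. So (\ref{sign}) holds for every $t\in T$. If some $t_0\in T$ is loose, let $S_+$ be whichever of $T$ and $T\setminus\{t_0\}$ has even size. Then $t_0$ is the only prime of $T$ that can lie outside $S$.

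It remains to consider the rigid primes $t\in P_-\setminus S_-$, which occur only in case (c). For $p\in T$, the primes $p$ and $t$ are both $3$ modulo $4$, and $p$ is a nonsquare modulo $t$ by (\ref{noadm}). Quadratic reciprocity gives $\epsilon_p(t)=1$. Since $S_+\subseteq T$, (\ref{sign}) follows from (\ref{minus}).\quad$\blacksquare$

\section{All Hyper-Bent Functions for Prime $m$}

Let $m\geq11$ be prime. Then $9\nmid N$, and $4$ has order $m$ modulo every prime power dividing $N/3$. The integers $r_j$ of Theorem 2 are pairwise coprime, because no prime factor of $2^m-1$ divides $2^j-2^{j'}$ for $0\le j'<j<m$. They are also smaller than $2^m-1$.

{\bf Lemma 7:} A pure exponent is a Dillon exponent or has order $3r$, where $r>1$ divides some $r_j$.

{\bf Proof:} Let the order $R$ of a pure exponent not divide $2^m+1$. Write $R=r$ or $R=3r$, where $r=q_1\cdots q_h$ is a product of coprime prime powers and $3\nmid r$. For a character $\theta_t$ modulo $q_t$, the sign $\theta_t(-1)$ and the $m$-th root of unity $\theta_t(4)$ can be prescribed freely.

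If $h\geq2$, choose all $\theta_t(4)\neq1$ with product $1$. If $h=1$, then $q_1\mid2^m-1$, and we take $\theta_1$ odd with $\theta_1(4)=1$. If $3\mid R$, use the quadratic character modulo $3$ as well. All components are now nontrivial. The signs can be chosen to satisfy (\ref{par}), which gives a witness, unless $R=3r$ and $r\mid2^m-1$. By Lemma 4, we are in this exceptional case.

Let $\Theta$ be the set of odd characters modulo $r$ that are trivial on $2$ and have all components nontrivial. No $\theta\in\Theta$ is a witness for $3r$, so $\theta(3)=1$ for all $\theta\in\Theta$. Let $\eta$ be any even character modulo $r$ that is trivial on $2$. There is a $\theta\in\Theta$ with $\theta\eta\in\Theta$. This is clear for $h=1$. For $h\geq2$, choose $\theta_t(4)\notin\{1,\eta_t(4)^{-1}\}$ with product $1$, which is possible as $m\geq5$. Hence $\eta(3)=1$. So every character modulo $r$ that is trivial on $2$ is trivial on $3$, and $3$ is a power of $2$ modulo $r$.\quad$\blacksquare$

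{\bf Lemma 8:} If $a\neq0$ is not pure, then $\Delta(a)\geq2$.

The proof of Lemma 8 is given in Appendix A.

{\bf Proof of Theorem 2:} The functions in (i) and (ii) are hyper-bent by Lemma 3 and Proposition 1. A bent function has weight $2^{m-1}(2^m\pm1)$, so a hyper-bent function of Dillon type with $f(0)=0$ is as in (i). For $m\leq7$, there are no others and all $r_j=1$, by Theorem 1 and Remark 1. So let $m\geq11$, and let $f$ be hyper-bent and not of Dillon type. Write
$$K^*=\mu_3\times U\times Y,\qquad U=\mu_{(2^m+1)/3}.$$

We first show that $f_a=0$ for every $a\neq0$ that is not pure. For $y\in K^*$, let $\tau_y$ be the operator $f(x)\mapsto f(yx)$. It multiplies $\hat x^a$ by $\hat y^a$. Let $\chi(x)=\hat x^a$, which is nontrivial on $Y$. We define an operator $D$ as follows.
\begin{enumerate}
\item[(1)] If $\chi$ is nontrivial on $U$, let $D=(1-\tau_u)(1-\tau_y)$, where $u$ and $y$ generate $U$ and $Y$.
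\item[(2)] If $\chi$ is trivial on $U$ and on $\mu_3$, let $D=(1+\tau_\omega+\tau_\omega^2)(1-\tau_y)$, where $y$ generates $Y$.
\item[(3)] Otherwise $a$ has order $3r$ with $r\mid2^m-1$, and $r$ divides no $r_j$ by Lemma 5. Take a prime $p\mid r$ and a generator $y$ of the Sylow $p$-subgroup of $Y$. If $p$ divides no $r_j$, let $D=1-\tau_y$. If $p\mid r_j$, let $D=(1-\tau_y)(1-\tau_{y'})$, where $y'$ generates the group $Y^{r_j}$ of $r_j$-th powers in $Y$.
\end{enumerate}
In each case $D\chi\neq0$. By Lemma 7, $D$ annihilates the constants and all $\hat x^b$ with $b$ pure. By Lemmas 3 and 8, all values of $Df$ are then divisible by $4$. But they are integers between $-3$ and $3$. Hence $Df=0$ and $f_a=0$.

By Lemma 7, the expansion (\ref{exp}) now takes the form
$$f(x)=\alpha(x)+\sum_j\gamma_j\big(x^{N/3},x^{N/r_j}\big).$$
Here $\alpha$ is invariant under $Y$, and $\gamma_j$ is a function on $\mu_3\times\mu_{r_j}$ whose sum over either variable is zero. Some $\gamma_j$ is nonzero. A nonzero $\gamma_j$ gives a nonconstant summand on at least two of the classes $C_0,C_1,C_2$.

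Each class is a coset of $U\times Y$. On it the summands depend on independent variables, because the $r_j$ are pairwise coprime. Since $f$ takes only two values, at most one summand is nonconstant on each class. Therefore exactly one $\gamma_j$ is nonzero.

It follows that $f$ is invariant under the nontrivial group $Y^{r_j}$. The order of this group divides $wt(f)$, so $wt(f)=2^{m-1}(2^m-1)$. If $\gamma_j$ were nonconstant on all three classes, then $\alpha$ would be constant on each class. Then $f$ would be invariant under $U$, whose order does not divide $wt(f)$.

So $\gamma_j$ is nonconstant on exactly two classes and vanishes on the third. After replacing $f(x)$ by some $f(\lambda x)$, the two classes are $C_1$ and $C_2$. On them $f$ is given by nonconstant functions $g_1(x^{N/r_j})$ and $g_2(x^{N/r_j})$. Their sum is constant, so $g_2=1-g_1$. On $C_0$ the function $f$ is invariant under $Y$. By the value of $wt(f)$, it equals $1$ on exactly $(2^{m-1}-1)/3$ cosets of $Y$ in $C_0$. This is the form (\ref{con}).

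A function in (ii) determines the class on which it is invariant under $Y$, the index $j$, the function $g$ and the set $A$. This gives the stated number.\quad$\blacksquare$

\section{Concluding Remarks}

Hyper-bent functions inequivalent to the $\PS$ functions exist in infinitely many dimensions, the first with $n\equiv2\pmod4$ being $n=22$. Theorem 1 decides their existence for all $n\equiv2\pmod4$.

Proposition 1 also holds for even $m$. For example, it gives hyper-bent functions that are not of Dillon type for $n=140$. However, the inequivalence and the necessity of an admissible pair have been proven only for odd $m$. The complete list of hyper-bent functions for composite $m$ is also left open, as is the question of whether the functions (\ref{con}) can be equivalent to partial spread functions of a non-Desarguesian partial spread.

\section*{Appendix A: The Proof of Lemma 8}

{\bf Proof:} We use the mean-square method of Cassels \cite{Cas}. For a cyclotomic integer $\beta$, let $M(\beta)$ be the mean of the squared absolute values of its conjugates. Then $M(\beta)\geq1$ for $\beta\neq0$.

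Suppose that $\Delta(a)=1$. Since $w(-ia)=n-w(ia)$, we have $w(ia)\geq m-1$ for all $i$ prime to $N$. The conjugates of $G(a)$ are the sums $G(ia)$. So by Lemma 1, $\beta=G(a)/2^{m-1}$ lies in $\Z[\zeta_N]$ and is fixed by $\sigma:\zeta_N\mapsto\zeta_N^2$. All its conjugates have absolute value $2$, and $M(\beta)=4$.

Let $R$ be the least divisor of $N$ with $\beta\in\Z[\zeta_R]$. If $R\mid3$, then $\beta$ is rational because it is fixed by $\sigma$. In that case $\beta=\pm2$ and $a$ is pure, which is false. So $R$ has a prime factor $p>3$, and $p\geq2m+1\geq23$. Let $\zeta$ be a root of unity whose order is the largest power of $p$ dividing $R$. Write
$$\beta=\sum_{i=0}^{p-1}\beta_i\zeta^i,\qquad\beta_i\in\Z[\zeta_{R/p}],\qquad I=\{i\in\Z_p\mid\beta_i\neq0\}.$$

If $p^2\mid R$, this expression is unique. Averaging over the conjugates gives $M(\beta)=\sum_iM(\beta_i)$, so $|I|\leq4$.

If $p^2\nmid R$, the $\beta_i$ are unique up to adding a common element, and averaging gives
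$$(p-1)M(\beta)=\sum_{i<i'}M(\beta_i-\beta_{i'}).$$
Normalize so that the most frequent value of the $\beta_i$ is $0$. Each $\beta_i$ then differs from at least $|I|$ of the others. Thus $p|I|/2\leq4(p-1)$, and $|I|\leq7$. Since $p>14$, only one normalization has at most $7$ nonzero coefficients.

In both cases, uniqueness and $\sigma(\beta)=\beta$ show that $I$ is stable under doubling modulo $p$. Every nonzero orbit of doubling has at least $m\geq11$ elements, so $I\subseteq\{0\}$. Then $\beta\in\Z[\zeta_{R/p}]$, contrary to the choice of $R$.\quad$\blacksquare$

\end{document}
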